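# A short proof of Kobayashi's multiplicity-free theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi proved that a unitary highest weight representation of scalar type is multiplicity-free on restriction to any symmetric subgroup. We give a short proof from textbook Lie theory. It uses no classification, no visible actions or reproducing kernels, no direct integrals, and no Hua–Kostant–Schmid formula.

## 1. Introduction

Let $G$ be a connected non-compact simple Lie group of Hermitian type, possibly with infinite centre. Let $\theta$ be a Cartan involution, $K=G^\theta$, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$. The centre of $\mathfrak k$ is $\mathbb R\,iZ$, where $\operatorname{ad}Z$ has eigenvalues $-1,0,1$ on the summands of
$$\mathfrak g_{\mathbb C}=\mathfrak p_-\oplus\mathfrak k_{\mathbb C}\oplus\mathfrak p_+ .$$

Let $(\pi,\mathcal H)$ be an irreducible unitary representation of $G$, and let $V$ be its space of $K$-finite vectors. Put
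$$V_0=\{w\in V:\mathfrak p_+w=0\}.$$
Then $\pi$ is a *highest weight representation* if $V_0\ne0$, and it is of *scalar type* if $\dim V_0=1$.

**Theorem A** (Kobayashi [K1]). *Let $\tau$ be an involutive automorphism of $G$, and let $H$ be an open subgroup of $G^\tau$. If $\pi$ is a unitary highest weight representation of scalar type, then $\pi|_H$ is multiplicity-free. That is, the algebra $M=\operatorname{End}_H(\mathcal H)$ of bounded intertwining operators is commutative.*

### Known proofs

Kobayashi realizes $\pi$ in a holomorphic line bundle over $G/K$ and extends a reproducing kernel theorem of Faraut and Thomas [FT]. To apply that theorem he needs the decomposition $G=HAK$ and a third, anti-holomorphic involution that commutes with $\tau$ and $\theta$ and satisfies a rank condition. This involution is constructed in [K2, §3]. For $\tau Z=Z$ the construction goes through Berger's list of nine classical families and ten exceptional pairs.

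The shortest alternative I know has to be assembled from several sources.

- For $\tau Z=Z$, discrete decomposability and the method of normal derivatives [JV] reduce the problem to the Hua–Kostant–Schmid theorem [Sc]. See [K1, §8] and [Ki] for the holomorphic discrete series, and [K3] for generalized Verma modules.
- For $\tau Z=-Z$, one can use a cyclic spherical vector and a direct integral decomposition theorem, as Seppänen [Se, §5] does for $SO(2,n)$.

### What is new

The contribution is a complete, elementary proof of Theorem A, with singular representations and continuous spectrum included. It keeps the two cases of the second route, but it works directly with $M$ and never decomposes $\pi|_H$. This removes each substantial input of that route:

1. The Hua–Kostant–Schmid theorem is replaced by one Jacobi identity, equation (3).
2. Discrete decomposability and the normal derivative filtration are replaced by one evaluation map and Lie's theorem.
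3. The direct integral theorem is replaced by one identity between matrix coefficients, equation (2).

The individual ideas have precedents. Section 2.2 is Gelfand's trick [G], in the antiunitary form used in [FT] and [K1]. The roots chosen in Lemma 1 are Harish-Chandra's strongly orthogonal roots. The statement of that lemma is known, and Panyushev [P, §2] proves it for all abelian ideals by root combinatorics. Evaluating eigenvectors at a point of an open Borel orbit is the method of Vinberg and Kimelfeld [VK], used in this setting by Kitagawa [Ki].

Section 2 contains the whole proof. Section 3 shows that the same arguments give the other five theorems, B–F, stated in the introduction of [K1]. I do not reprove Kobayashi's results on visible actions or his explicit branching formulas.

## 2. Proof of Theorem A

### 2.1. Setup

Every involution commutes with some Cartan involution. After conjugating $H$, we may therefore assume $\tau\theta=\theta\tau$. Then $\tau$ preserves the centre of $\mathfrak k$, so $\tau Z=\pm Z$. Superscripts $\pm\tau$ denote the $\pm1$-eigenspaces of $\tau$.

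Replacing $H$ by its identity component only enlarges $M$, so assume that $H$ is connected. The Cartan decomposition gives $H=L\exp\mathfrak p^\tau$, where $L$ is the connected subgroup with Lie algebra $\mathfrak k^\tau$.

Recall that $V$ is a dense subspace of smooth vectors and an irreducible $\mathfrak g_{\mathbb C}$-module. The space $V_0$ is finite-dimensional, and $Z$ acts on it by a scalar $\lambda$. By the Poincaré–Birkhoff–Witt (PBW) theorem,
$$V=\bigoplus_{n\ge0}V_n,\qquad V_n=\mathfrak p_-^{\,n}V_0 .$$
Each $V_n$ is finite-dimensional, and $Z$ acts on it by $\lambda-n$.

### 2.2. The case $\tau Z=-Z$

Let $v$ span $V_0$. Since $\tau Z=-Z$, we have $\mathfrak k^\tau\subset[\mathfrak k,\mathfrak k]$. Hence $L$ fixes $v$.

The involution $\tau$ exchanges $\mathfrak p_+$ and $\mathfrak p_-$. Writing $X\in\mathfrak p_-$ as $(X+\tau X)-\tau X$ shows that $\mathfrak g_{\mathbb C}=\mathfrak h_{\mathbb C}+(\mathfrak k_{\mathbb C}+\mathfrak p_+)$. By PBW, $V=U(\mathfrak h_{\mathbb C})v$. Thus $V$ lies in the closed span of $\pi(H)v$, and that span is all of $\mathcal H$.

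For $A\in M$, the function $\varphi_A(h)=\langle A\pi(h)v,v\rangle$ is left and right $L$-invariant. If $h=k\exp X$ with $k\in L$ and $X\in\mathfrak p^\tau$, then $\theta(h)^{-1}=(\exp X)k^{-1}$. Hence
$$\varphi_A(h)=\varphi_A\bigl(\theta(h)^{-1}\bigr).\tag{1}$$
Taking $h=b^{-1}a$ gives
$$\langle A\pi(a)v,\pi(b)v\rangle=\langle A\pi(\theta b)v,\pi(\theta a)v\rangle\qquad(a,b\in H).\tag{2}$$

For $A=1$, equation (2) shows that
$$J\Bigl(\sum c_j\,\pi(a_j)v\Bigr)=\sum\overline{c_j}\,\pi(\theta a_j)v$$
is well defined and extends to an antiunitary involution of $\mathcal H$. For general $A$, it says $\langle A\xi,\eta\rangle=\langle AJ\eta,J\xi\rangle$, that is, $A^*=JAJ$. So for $A,B\in M$,
$$(AB)^*=(JAJ)(JBJ)=A^*B^*=(BA)^* .$$
Thus $M$ is commutative.

### 2.3. The case $\tau Z=Z$

**Lemma 1.** *Let $\mathfrak m=\mathfrak m_{-1}\oplus\mathfrak m_0\oplus\mathfrak m_1$ be a complex reductive Lie algebra, graded by the eigenvalues of $\operatorname{ad}Z$ for some $Z\in\mathfrak m$. There are a Borel subalgebra $\mathfrak b_0\ni Z$ of $\mathfrak m_0$ and an element $x\in\mathfrak m_1$ such that $[\mathfrak b_0,x]=\mathfrak m_1$.*

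*Proof.* Choose a Cartan subalgebra $\mathfrak t\ni Z$ of $\mathfrak m$, root vectors $e_\alpha$, and a lexicographic order on the roots. Let $\mathfrak b_0$ be spanned by $\mathfrak t$ and the positive root vectors in $\mathfrak m_0$.

Go through the roots of $\mathfrak m_1$ in increasing order, and keep a root if it is orthogonal to all those already kept. Let $\Gamma$ be the set of kept roots, and put $x=\sum_{\gamma\in\Gamma}e_\gamma$.

For distinct $\gamma,\delta\in\Gamma$, the sum $\delta+\gamma$ takes the value $2$ on $Z$, so it is not a root. Neither is its reflection $s_\gamma(\delta+\gamma)=\delta-\gamma$. Hence $[e_{-\gamma},x]=[e_{-\gamma},e_\gamma]$.

Let $\beta$ be any root of $\mathfrak m_1$. By construction, some $\gamma\in\Gamma$ satisfies $\gamma\le\beta$ and $(\beta,\gamma)\neq0$. The first condition gives $[e_\beta,e_{-\gamma}]\in\mathfrak b_0$. Since $[e_\beta,x]=0$, the Jacobi identity gives
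$$\bigl[[e_\beta,e_{-\gamma}],x\bigr]=\bigl[e_\beta,[e_{-\gamma},e_\gamma]\bigr]=\beta\bigl([e_\gamma,e_{-\gamma}]\bigr)\,e_\beta .\tag{3}$$
The coefficient is nonzero by the second condition. So $e_\beta\in[\mathfrak b_0,x]$. ∎

Apply the lemma to the fixed algebra of the involution $\tau\theta$,
$$\mathfrak m=\mathfrak p_-^{-\tau}\oplus\mathfrak k_{\mathbb C}^{\tau}\oplus\mathfrak p_+^{-\tau},$$
which is reductive. Then $\mathfrak b=\mathfrak b_0\oplus\mathfrak p_+^\tau$ is a solvable subalgebra of $\mathfrak h_{\mathbb C}$. For $\mu\in\mathfrak b^*$, put
$$V^\mu=\{w\in V: Yw=\mu(Y)w\ \text{ for all }Y\in\mathfrak b\}.$$

**Lemma 2.** *For every $\mu$, we have $\dim V^\mu\le\dim V_0$.*

*Proof.* Let $P:V\to V_0$ be the projection along the other $V_n$. It commutes with $\mathfrak k_{\mathbb C}$. Elements of $\mathfrak k_{\mathbb C}+\mathfrak p_+$ preserve each finite-dimensional space $V_0+\dots+V_n$, so they can be exponentiated on $V$. For $w\in V$, define a $V_0$-valued polynomial on the abelian algebra $\mathfrak p_+$ by
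$$f_w(z)=Pe^zw .$$

If $w\ne0$, then $f_w\ne0$. Indeed, take a nonzero vector $z_1\cdots z_nw$ with $z_j\in\mathfrak p_+$ and $n\ge0$ maximal. It is killed by $\mathfrak p_+$, so it lies in $V_0$. It therefore equals $\partial_{z_1}\cdots\partial_{z_n}f_w(0)$.

Now let $w\in V^\mu$. It is killed by $\mathfrak p_+^\tau=[Z,\mathfrak p_+^\tau]\subset[\mathfrak b,\mathfrak b]$. So for $Y\in\mathfrak b_0$ and $u\in\mathfrak p_+^\tau$,
$$f_w(e^{\operatorname{ad}Y}x+u)=Pe^Ye^xe^{-Y}e^uw=e^{-\mu(Y)}e^Yf_w(x).\tag{4}$$
By Lemma 1, the differential of $(Y,u)\mapsto e^{\operatorname{ad}Y}x+u$ at $(0,0)$ maps onto $\mathfrak p_+$. The image of this map therefore contains a nonempty open set. If $f_w(x)=0$, then (4) forces $f_w=0$, and so $w=0$. Thus $w\mapsto f_w(x)$ embeds $V^\mu$ in $V_0$. ∎

*End of the proof.* The $V_n$ are the eigenspaces in $\mathcal H$ of the one-parameter group $\pi(\exp itZ)\subset\pi(H)$. So $M$ preserves each $V_n$ and commutes with $\mathfrak h_{\mathbb C}$ on $V$. It therefore preserves each $V^\mu$, and by Lemma 2 it acts there by scalars. Hence a commutator $C=AB-BA$ of elements of $M$ kills every $V^\mu$.

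Suppose $C\ne0$. Since $C^*\in M$ and $V$ is dense, $C^*V$ is a nonzero $\mathfrak b$-submodule of $V$. Apply Lie's theorem to its intersection with $V_0+\dots+V_n$ for large $n$. We get a nonzero vector $w=C^*w'$ in some $V^\mu$. But then
$$\|w\|^2=\langle Cw,w'\rangle=0,$$
a contradiction. This proves Theorem A. ∎

## 3. The companion theorems

Nothing in this section is needed for Theorem A. The lettering follows [K1].

### 3.1. Bounded multiplicities

For a unitary highest weight representation $\pi$, not necessarily of scalar type, write $d(\pi)=\dim V_0$.

**Theorems B and D.** *If $\tau Z=Z$, then $\pi|_H$ is a Hilbert direct sum of irreducible representations, with multiplicities at most $d(\pi)$. The same holds for the tensor product of two unitary highest weight representations of $G$, with bound $d(\pi_1)d(\pi_2)$.*

The statements in [K1] assert a finite bound. For bounds of the present form, compare [Ki].

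*Proof.* We use two facts from §2.3. First, $\operatorname{End}_H(\mathcal H)$ preserves each $V^\mu$. Second, every nonzero closed invariant subspace $\mathcal K$ meets some $V^\mu$ nontrivially, by Lie's theorem applied to the projection of $V$ onto $\mathcal K$. Neither fact requires scalar type or connectedness of $H$.

Fix such $\mathcal K$ and $\mu$. Among the nonzero intersections of $V^\mu$ with closed invariant subspaces of $\mathcal K$, choose one, $W$, of least dimension. The closed invariant subspace generated by $W$ is irreducible. Indeed, any invariant orthogonal splitting of it splits $W$, so by minimality one summand contains $W$. By Zorn's lemma, $\mathcal H$ is a direct sum of irreducibles.

Suppose $r$ orthogonal summands are equivalent. The intertwiners carry a $\mathfrak b$-eigenvector of the first summand to $r$ nonzero orthogonal vectors in a single $V^\mu$. Lemma 2 gives $r\le d(\pi)$.

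Neither this argument nor §2.3 uses simplicity of $G$. For tensor products, apply them to $G\times G$, with $\tau$ the flip and grading element $(Z,Z)$. ∎

### 3.2. Tensor products of scalar type

**Theorem C.** *If each of $\pi_1,\pi_2$ is a unitary highest or lowest weight representation of scalar type, then $\pi_1\widehat\otimes\pi_2$ is multiplicity-free.*

*Proof.* If both are of the same kind, use Theorem D, replacing $Z$ by $-Z$ if necessary.

Otherwise, let $v=v_1\otimes v_2$ be the product of the highest and lowest weight vectors. The flip negates the grading element $(Z,-Z)$, so $v$ is cyclic for the diagonal $G$, as in §2.2. The group $K$ now acts on $v$ by a unitary character $\chi$, which need not be trivial. We therefore replace $\theta$ in (1) by a Chevalley involution.

We may assume $G$ simply connected. Take a Cartan subalgebra in $\mathfrak k$ and a Chevalley basis adapted to the compact form $\mathfrak k+i\mathfrak p$. The Chevalley involution $\sigma$ is $-1$ on the Cartan subalgebra and sends $e_\alpha$ to $-e_{-\alpha}$. It preserves $\mathfrak k$ and $\mathfrak p$, and it lifts to $G$. Since $\sigma Z=-Z$, we have $\chi\circ\sigma=\chi^{-1}$.

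By a result of Harish-Chandra [He, Ch. VIII, §7], some maximal abelian subspace $\mathfrak a\subset\mathfrak p$ is spanned by vectors of the form $e_\gamma+e_{-\gamma}$. Thus $\sigma=-1$ on $\mathfrak a$. Write $g=kak'\in K(\exp\mathfrak a)K$. Then $\sigma(g)^{-1}=\sigma(k')^{-1}a\,\sigma(k)^{-1}$, so
$$\varphi_A\bigl(\sigma(g)^{-1}\bigr)=\chi(k)\chi(k')\varphi_A(a)=\varphi_A(g).$$
The rest of §2.2 applies with $\sigma$ in place of $\theta$. ∎

### 3.3. Finite-dimensional representations

Now let $\mathfrak g$ be a complex semisimple Lie algebra. An irreducible finite-dimensional module $V$ is of *pan type* if its highest weight line is stable under a parabolic subalgebra with abelian nilradical.

**Theorems E and F.** *A module of pan type is multiplicity-free under $\mathfrak g^\tau$, for every involution $\tau$. The tensor product of two modules of pan type is multiplicity-free.*

*Proof.* The second statement is the first for the flip of $\mathfrak g\oplus\mathfrak g$.

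An involution stabilizes some Borel subalgebra and a Cartan subalgebra inside it [St, Theorem 7.5]. Fix such a pair. The standard parabolic subalgebra attached to $V$ is defined by a dominant element $Z$, for which $\operatorname{ad}Z$ has eigenvalues in $\{0,\pm1\}$. Define $\mathfrak p_+$, $V_0$, $P$ and $f_w$ as before. Then $\dim V_0=1$.

Let $\mathfrak g_{i,j}$ be the joint eigenspaces of $(\operatorname{ad}Z,\operatorname{ad}\tau Z)$, so that $\tau\mathfrak g_{i,j}=\mathfrak g_{j,i}$. Both $Z$ and $\tau Z$ are dominant, so $\mathfrak g_{1,-1}=0$ and $\mathfrak p_+=\mathfrak g_{1,0}\oplus\mathfrak g_{1,1}$. The algebra
$$\mathfrak m=\mathfrak g_{-1,-1}^{-\tau}\oplus\mathfrak g_{0,0}^{\tau}\oplus\mathfrak g_{1,1}^{-\tau}$$
is the fixed algebra of the involution $\tau e^{\pi i\operatorname{ad}Z}$ on the centralizer of $Z-\tau Z$. It is therefore reductive, and it is graded by $(Z+\tau Z)/2$. Take $\mathfrak b_0$ and $x$ from Lemma 1. Then
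$$\mathfrak b=\mathfrak b_0\oplus(\mathfrak g_{1,0}+\mathfrak g_{0,1}+\mathfrak g_{1,1})^\tau$$
is a Borel subalgebra of $\mathfrak g^\tau$.

Let $w\in V^\mu$ satisfy $f_w(x)=0$. Equation (4), with $u\in\mathfrak g_{1,1}^\tau$, shows that $f_w$ vanishes on $\mathfrak g_{1,1}$.

Let $X\in\mathfrak g_{1,0}$ and $z\in\mathfrak g_{1,1}$. The element $X+\tau X$ kills $w$, and $\tau X$ commutes with $P$. Also $[X,\tau X]$ lies in $\mathfrak g_{1,1}$, which commutes with both $X$ and $\tau X$. Hence
$$0=f_w(z)=Pe^ze^{X+\tau X}w=e^{\tau X}f_w\bigl(X+z+\tfrac12[X,\tau X]\bigr).$$
So $f_w$ vanishes on all of $\mathfrak p_+$, and $w=0$. Therefore every space $V^\mu$ of highest weight vectors for $\mathfrak g^\tau$ has dimension at most one. ∎
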